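\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sgn}{\mathop{\rm sgn}}

\begin{document}

\title{Beyond the instanton approximation in Langevin dynamics: the exact reversal rate of the spherical spin glass.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate exactly the rate at which Langevin dynamics carries the spherical Sherrington-Kirkpatrick model from one ground state to the other. The rate is expressed through three one-dimensional integrals, and the formula holds for each sample, at any temperature and for any number of spins $N\ge5$. Instead of expanding around the instanton, we show that the lowest eigenvalue of the coupling matrix in the tangent plane is an exact reaction coordinate, and we find an explicit solution of the equation for the mean passage time. This also gives the splitting probability and the mean duration of a transition. At low temperature we recover the instanton exponent together with its prefactor. In the critical window, where the instanton approximation fails, the rate is of order $N^{-2/3}$ and we find its limiting distribution.
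\end{abstract}

\section{Introduction}

At long times the dynamics of a mean field spin glass is governed by jumps over barriers which grow with the number of spins $N$. Such jumps drop out of the usual dynamical mean field equations. Lopatin and Ioffe \cite{LI} described them as instantons of the Langevin path integral and showed that the uphill part of an instanton is a relaxation process run backwards. They applied this to the spherical Sherrington-Kirkpatrick (SK) model \cite{KTJ}, whose two ground states differ by a flip of all spins, and obtained the transition probability $\exp[-Nq(\epsilon_1-\epsilon_0)/2T]$. Here $\epsilon_0,\epsilon_1$ are the two lowest eigenvalues of the coupling matrix $J$ and $q$ is the condensate density. This is a saddle point estimate. It gives only the exponent, and only when the exponent is large.

Other results on these transitions are also asymptotic. For Gaussian couplings the barrier is of order $N^{1/3}$ \cite{RM,FPS}. Instantons of the $p$-spin models at large $N$ were studied in Refs.~\cite{RBC,Rizzo}. For the quadratic model two recent works are the closest to ours. Gheissari, Grant and Yu \cite{GGY} considered couplings with a sufficiently strong rank one spike, and proved that $N^{-1}$ times the logarithm of the mixing time tends to the free energy cost per spin of zero magnetization. Louis-Sarrola, Ros and Urbani \cite{LRU} found the optimal path and its action for any $N$ and any duration of the transition, in the limit $T\to0$. Prefactors are provided by the Eyring-Kramers-Langer formula \cite{Langer,BEGK}, which again needs a high barrier. We know of no earlier expression for the rate which is valid at finite $N$ and finite $T$.

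Our main result is such an expression. For any symmetric matrix $J$ of size $N\ge5$ with distinct eigenvalues and any $\beta=1/T>0$, the number of reversals per unit time is
\begin{equation}
W=\beta\,\frac{Z_1}{R}\,\frac{\partial}{\partial\kappa}\ln\frac{Z_0}{Z_1},\qquad \kappa=\frac{\beta N}{2}.
\label{intro}
\end{equation}
The quantities $Z_0$, $Z_1$ and $R$ are integrals of suitable branches of a single function, $e^{-\kappa z}\det(J-z)^{-1/2}$. For $Z_0$ the contour is a vertical line to the left of the spectrum, for $Z_1$ it is a vertical line through the gap $(\epsilon_0,\epsilon_1)$, and for $R$ it runs along this gap. A reversal is a passage between two caps centered at the ground states, and the size of the caps enters only through the upper limit in $R$. Formula (\ref{intro}) therefore includes all fluctuations around the instanton and all paths over the higher saddles.

We also obtain the probability to reach one cap before the other, the mean duration of a transition, and two-sided bounds on the mean time needed to lose the magnetization from any initial state. For Gaussian couplings we then follow the rate from the low temperature phase into the critical window $\beta-1\sim N^{-1/3}$, where the barrier is comparable to $T$.

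Two ingredients of the calculation are classical. Our reaction coordinate is one of the confocal coordinates on the sphere. These were used by Lam\'e for the Laplace equation and by Neumann for the frictionless motion in a quadratic potential; see Ref.~\cite{Moser} for their description as eigenvalues, and Ref.~\cite{CLNPT} for the relation of the Neumann problem to the spherical SK model. The integral $Z_0$ is the standard representation of the partition function \cite{KTJ,BL}.

In Section \ref{s2} we derive the exact formulas. In Section \ref{s3} we take their low temperature and critical limits, and in Section \ref{s4} we discuss the results. The longer calculations are collected in three Appendices.

\section{Exact equations for the transition}
\label{s2}

We consider the energy $\mathcal H=\frac12\sum\sigma_iJ_{ij}\sigma_j$ on the sphere $\sum\sigma_i^2=N$. Throughout, $N\ge5$ and the eigenvalues of $J$ satisfy $\epsilon_0<\epsilon_1<\dots<\epsilon_{N-1}$. Let $x_\mu$ be the components of $\sigma/\sqrt N$ in the eigenbasis, so that $x_0$ is the magnetization along the ground state. In the time units of Ref.~\cite{LI} the Langevin dynamics is the diffusion with the generator
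\begin{equation}
L=\frac1N\sum_\mu\left(\partial_\mu^2-2\kappa\,\epsilon_\mu x_\mu\partial_\mu\right).
\end{equation}
Here functions on the sphere are extended to homogeneous functions of degree zero, and the result is evaluated at $|x|=1$. The dynamics is symmetric under $x_0\to-x_0$. It is reversible with respect to the Gibbs measure, and $-\E_{\rm eq}[\phi L\psi]=N^{-1}\E_{\rm eq}[\nabla\phi\cdot\nabla\psi]$.

Let $J_x$ be the restriction of the quadratic form $J$ to the plane orthogonal to $x$. Its eigenvalues $u_1,\dots,u_{N-1}$ are continuous in $x$ and interlace with those of $J$:
\begin{equation}
\epsilon_{i-1}\le u_i\le\epsilon_i .
\label{interlace}
\end{equation}
Our reaction coordinate is $u=u_1$. It equals $\epsilon_0$ precisely on the equator $x_0=0$, and it equals $\epsilon_1$ at the ground states. The eigenvalues $u_i$ that differ from all $\epsilon_\mu$ are the zeros of
\begin{equation}
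m(z)=\sum_\mu\frac{x_\mu^2}{\epsilon_\mu-z}.
\end{equation}
For such a zero put $r_\mu=(\epsilon_\mu-u_i)^{-1}$, so that $m'=\sum x_\mu^2r_\mu^2$ and $m''=2\sum x_\mu^2r_\mu^3$. Differentiating the equation $m(u_i)=0$ we get
\begin{gather}
\partial_\mu u_i=-\frac{2x_\mu r_\mu}{m'},\qquad |\nabla u_i|^2=\frac4{m'},\qquad \sum_\mu\epsilon_\mu x_\mu\partial_\mu u_i=-\frac2{m'},
\label{grad}\\
\nabla^2u_i=-\frac2{m'}\sum_\mu r_\mu+\frac{8\sum_\mu x_\mu^2r_\mu^3-4m''}{m'^2}=-\frac2{m'}\sum_\mu r_\mu .
\end{gather}
The same factor $1/m'$ appears in the diffusion and in the drift, and therefore
\begin{equation}
L\phi(u_i)=\frac{4}{Nm'(u_i)}\left[\phi''-\ell\phi'\right](u_i),\qquad
\ell(z)=-\kappa+\frac12\sum_\mu\frac1{\epsilon_\mu-z}.
\label{key}
\end{equation}
The gradients of different zeros are orthogonal, because $\nabla u_i\cdot\nabla u_j$ is proportional to $[m(u_i)-m(u_j)]/(u_i-u_j)=0$.

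We need two solutions of the equation $\omega'=\ell\omega$,
\begin{align}
\omega_0(z)&=(\epsilon_0-z)^{-1/2}\,e^{-\kappa z}\prod_{\mu\ge1}(\epsilon_\mu-z)^{-1/2},\nonumber\\
\omega_1(z)&=(z-\epsilon_0)^{-1/2}\,e^{-\kappa z}\prod_{\mu\ge1}(\epsilon_\mu-z)^{-1/2},
\end{align}
with the principal branch of each root. For $a_0<\epsilon_0<a_1<\epsilon_1$ and $\epsilon_0\le v\le\epsilon_1$ we define
\begin{gather}
Z_j=\int_{a_j-i\infty}^{a_j+i\infty}\frac{dz}{2\pi i}\,\omega_j(z),\qquad
\langle\phi\rangle_j=\frac1{Z_j}\int_{a_j-i\infty}^{a_j+i\infty}\frac{dz}{2\pi i}\,\phi(z)\,\omega_j(z),
\label{Z}\\
R(v)=\int_{\epsilon_0}^v\omega_1(z)\,dz,\qquad
\gamma=\beta\left(\langle z\rangle_1-\langle z\rangle_0\right)=\beta\frac{\partial}{\partial\kappa}\ln\frac{Z_0}{Z_1}.
\label{R}
\end{gather}
The integrals for $Z_j$ and $\langle z\rangle_j$ converge absolutely for $N\ge5$ and do not depend on $a_j$. Moreover $Z_j>0$. Indeed, let $\xi_\mu$ be independent standard Gaussian variables. Fourier inversion gives
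\begin{equation}
Z_j=\omega_j(a_j)\,p_j(\kappa),\qquad p_j=\text{the density of }\ \sum_\mu\frac{\xi_\mu^2}{2(\epsilon_\mu-a_j)}.
\label{dens}
\end{equation}
The density $p_1$ is positive everywhere, while $p_0$ is positive on $(0,\infty)$ and zero elsewhere.

By Eq.~(\ref{key}) the function $\eta(x)=\sgn(x_0)R(u)$ satisfies $L\eta=0$ for $\epsilon_0<u<\epsilon_1$. It is also smooth across the equator. To see this, note that for $u<\epsilon_1$ the eigenvalue $u$ is simple, hence smooth in $x$. Further, $R(u)$ is $\sqrt{u-\epsilon_0}$ times an analytic function of $u$, and the equation $m(u)=0$ gives
\[
\sgn(x_0)\sqrt{u-\epsilon_0}=x_0\Bigl(\sum_{\mu\ge1}\frac{x_\mu^2}{\epsilon_\mu-u}\Bigr)^{-1/2}.
\]
Thus $L\eta=0$ in the whole region $u<\epsilon_1$.

Now we define the transitions. Fix a level $c$ with $\epsilon_0<c\le\epsilon_1$ and let
\begin{equation}
A_\pm=\{x:\ u(x)\ge c,\ \pm x_0>0\}.
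\end{equation}
For $c<\epsilon_1$ these are the two elliptic caps $x_0^2/(c-\epsilon_0)\ge\sum_{\mu\ge1}x_\mu^2/(\epsilon_\mu-c)$ around the ground states. For $c=\epsilon_1$ they flatten into two discs lying in the hyperplane $x_1=0$. Let $t_0$ be the time of the first visit to $A_+\cup A_-$, and let $t_{n+1}$ be the first time after $t_n$ at which the system reaches the opposite cap. We call $t_n$ the time of the $n$-th reversal.

Mean passage times obey an equation of the form $LF=\text{const}$. To solve it we introduce, for $v>\epsilon_0$,
\begin{equation}
g(v)=\Bigl\langle\frac1{v-z}\Bigr\rangle_1-\Bigl\langle\frac1{v-z}\Bigr\rangle_0,\qquad G(v)=\int_{\epsilon_0}^vg(v')\,dv',
\label{g}
\end{equation}
where the first contour passes to the left of $v$. The function $g$ is analytic on $(\epsilon_0,\infty)$. For $v<\epsilon_1$ we can move this contour to the right of $v$, and the residue gives
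\begin{equation}
g=\frac{\omega_1}{Z_1}+\tilde g,\qquad G=\frac{R}{Z_1}+\tilde G .
\label{split}
\end{equation}
Here $\tilde g$ and $\tilde G$ are defined by Eq.~(\ref{g}) with $a_0<v<a_1$. They are analytic for all $v<\epsilon_1$, including the point $\epsilon_0$. Let
\begin{equation}
\Phi(x)={\rm Tr}\,G(J_x)=\sum_{i=1}^{N-1}G(u_i).
\end{equation}
This function is continuous and even in $x_0$. It is smooth for $x_0\ne0$, where the spectrum of $J_x$ lies above $\epsilon_0$. We show in Appendix A that
\begin{equation}
L\Phi=-2\gamma\qquad\text{for }x_0\ne0 .
\label{poisson}
\end{equation}
On the equator $\Phi$ has a kink, which can be removed with the help of $\eta$. With $\theta$ the step function, put
\begin{equation}
F(x)=\Phi(x)-\frac{2R(u)}{Z_1}\,\theta(-x_0).
\end{equation}
For $x_0>0$ we have $F=\Phi$. For $u<\epsilon_1$ Eq.~(\ref{split}) gives $F=\eta/Z_1+\tilde G(u)+\sum_{i\ge2}G(u_i)$, and all three terms are smooth. Hence $F$ is continuous on the sphere, and outside $A_-$ it is smooth and satisfies $LF=-2\gamma$.

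Suppose first that $c<\epsilon_1$. The caps then have interior points, so the mean time to reach them is finite. Start from a point $x\in A_+$ with $u(x)=c$. At the time $t_1$ we again have $u=c$, and Dynkin's formula for $F$ gives
\begin{equation}
2\gamma\,\E_xt_1=\frac{2R(c)}{Z_1}+\Phi(x)-\E_x\Phi(x(t_1)).
\label{one}
\end{equation}
By symmetry the same relation holds for every later reversal. In the sum over reversals the unknown distributions of the intermediate points cancel:
\begin{equation}
2\gamma\,\E_xt_n=\frac{2nR(c)}{Z_1}+\Phi(x)-\E_x\Phi(x(t_n)).
\label{many}
\end{equation}
Since $\Phi$ is bounded, the right hand side is positive for large $n$. This proves that $\gamma>0$ at every temperature.

Once $\gamma>0$ is known, we can treat any $c\le\epsilon_1$. The process $F(x(t))+2\gamma t$, stopped on $A_-$, is a martingale. So the mean time to reach $A_-$ is at most $(\max F-\min F)/2\gamma$ from any point, and Eqs.~(\ref{one},\ref{many}) hold also for $c=\epsilon_1$. By the Markov property, a uniform bound on the mean of a hitting time implies a uniform bound on its second moment. Therefore the quantities
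\[
2\gamma(t_{n+1}-t_n)-2R(c)/Z_1+\Phi(x(t_{n+1}))-\Phi(x(t_n)),\qquad n\ge1,
\]
are martingale differences with bounded variance, and they obey the strong law of large numbers. We arrive at the main result: \emph{for every initial state, with probability one,}
\begin{equation}
W\equiv\lim_{n\to\infty}\frac n{t_n}=\frac{\gamma Z_1}{R(c)} .
\label{main}
\end{equation}
This is Eq.~(\ref{intro}). Optional stopping applied to $\eta$ gives in addition the probability to reach $A_+$ before $A_-$:
\begin{equation}
h(x)=\frac12+\sgn(x_0)\,\frac{R(\min(u,c))}{2R(c)} .
\label{h}
\end{equation}

The same solution controls a single passage. We show in Appendix A that $\gamma>0$ implies that $g$ is positive and decreasing. By Eq.~(\ref{interlace}) the sum $\sum_{i\ge2}G(u_i)$ then varies over the sphere by at most $2\gamma\tau_*$, where
\begin{equation}
\tau_*=\frac{G(\epsilon_{N-1})-G(\epsilon_1)}{2\gamma}.
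\end{equation}
Let $\tau$ be the first time at which the magnetization $x_0$ vanishes. Eq.~(\ref{poisson}) gives $2\gamma\E_x\tau=\Phi(x)-\E_x\Phi(x(\tau))$. From this relation and Eq.~(\ref{many}) we get
\begin{align}
\left|\E_xt_n-n/W\right|&\le\tau_*\qquad\text{for all $n$, if }u(x)=c,
\label{tn}\\
\left|\E_x\tau-G(u(x))/2\gamma\right|&\le\tau_*\qquad\text{for all }x .
\label{tau}
\end{align}
The second bound makes no reference to the caps.

Let us now compare the transition paths with the instanton. Conditioning the system to reach $A_+$ before $A_-$ adds the drift $(2/N)\nabla\ln h$, which is explicit by Eq.~(\ref{h}). The stationary current carried by the transition paths is parallel to $\nabla h$ \cite{EV}, and so to $\nabla u$. According to Eq.~(\ref{grad}) its flow lines obey $dx_\mu/du=-x_\mu r_\mu/2$, that is
\begin{equation}
x_\mu^2(u)=C_\mu\,|\epsilon_\mu-u|
\label{lines}
\end{equation}
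with constants $C_\mu$. On the instanton of Ref.~\cite{LI} the mean square amplitudes of the modes $\mu\ge2$ interpolate linearly between $1/(\epsilon_\mu-\epsilon_0)$ and $1/(\epsilon_\mu-\epsilon_1)$. This is Eq.~(\ref{lines}) with $C_\mu\propto[(\epsilon_\mu-\epsilon_0)(\epsilon_\mu-\epsilon_1)]^{-1}$. Thus the linear law found there at the saddle point holds exactly on every flow line.

To find how long a transition lasts we need the equilibrium distribution of $u$. Define the measure $\nu(dv)=N^{-1}\E_{\rm eq}[|\nabla u|^2;\,u\in dv]$ on $(\epsilon_0,\epsilon_1)$. Let $\psi$ be smooth, with $\psi(\epsilon_0)=0$ and $\psi'$ compactly supported in this interval. By Eq.~(\ref{key}), the identity $\E_{\rm eq}L\psi(u)=0$ reads $\int\omega_1(\psi'/\omega_1)'d\nu=0$, so $\nu(dv)=C\,dv/\omega_1(v)$. Next, Eq.~(\ref{poisson}) and the orthogonality of the gradients give
\[
2\gamma\,\E_{\rm eq}\psi(u)=N^{-1}\E_{\rm eq}[\nabla\psi(u)\cdot\nabla\Phi]=\int\psi'g\,d\nu .
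\]
Hence $2\gamma P_{\rm eq}(u>v)=Cg(v)/\omega_1(v)$. The limit $v\to\epsilon_0$ fixes $C=2\gamma Z_1$, and
\begin{equation}
P_{\rm eq}(u>v)=\frac{Z_1g(v)}{\omega_1(v)} .
\label{law}
\end{equation}
As a check, the capacity $N^{-1}\E_{\rm eq}|\nabla h|^2=C/4R(c)$ equals $W/2$, the rate of transitions in one direction.

We count the duration of a transition from the last exit from one cap to the arrival at the other. By reversibility, $h(x)$ is also the probability that the cap visited last was $A_+$. The fraction of time spent in transitions is therefore $2\E_{\rm eq}[h(1-h)]$ \cite{EV}. Dividing by $W$ and integrating by parts with the help of Eqs.~(\ref{split},\ref{law}), we obtain the mean duration
\begin{equation}
t_{\rm tr}=-\frac1{\gamma R(c)}\int_{\epsilon_0}^cR(v)\,\tilde g(v)\,dv .
\label{dur}
\end{equation}

\section{Transition in the spherical SK model at large $N$}
\label{s3}

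We begin with the limit of a high barrier, still for a general matrix $J$. Put $\Delta=\epsilon_1-\epsilon_0$ and
\begin{gather}
S(z)=e^{-\kappa z}\prod_{\mu\ge2}(\epsilon_\mu-z)^{-1/2},\qquad V=\sum_{\mu\ge2}\frac1{(\epsilon_\mu-\epsilon_1)^2},\nonumber\\
Q(z)=-\frac{S'(z)}{S(z)}=\kappa-\frac12\sum_{\mu\ge2}\frac1{\epsilon_\mu-z},\qquad Q_j=Q(\epsilon_j).
\end{gather}
Physically $Q_j/\kappa$ is the condensate density when the condensate occupies the mode $j=0,1$. Note that $Q_0>Q_1$. Consider any sequence of systems for which
\begin{equation}
Q_1\Delta\to+\infty,\qquad V/Q_1^2\to0,\qquad Q_0\,(c-\epsilon_0)\to\infty .
\label{cond}
\end{equation}
The integrals (\ref{Z},\ref{R}) are then dominated by the vicinity of $\epsilon_0$ and $\epsilon_1$. They are evaluated in Appendix B, with the result
\begin{equation}
W\simeq\frac{\beta\Delta}{\pi}\sqrt{\frac{Q_0}{Q_1}}\;\frac{S(\epsilon_1)}{S(\epsilon_0)},\qquad W\tau_*\to0,
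\label{low}
\end{equation}
where $\simeq$ means that the ratio tends to one. In this limit the rate has the Eyring-Kramers form and does not depend on $c$, and the error in Eq.~(\ref{tn}) is negligible already for the first reversal. We also show there that
\begin{equation}
\E_x\tau\simeq\frac1{2W}\qquad\text{whenever }\ x_0^2\,Q_0\Delta\to\infty .
\label{lowtau}
\end{equation}
So $W$ determines the lifetime of any magnetized state, whatever the initial values of the other modes.

Now let $J$ be drawn from the Gaussian orthogonal ensemble with off-diagonal variance $1/N$, so that $T_c=1$. The edge of the spectrum is described by
\begin{equation}
\chi^N_\mu=N^{2/3}(\epsilon_\mu+2),\qquad f_N(\zeta)=\sum_\mu\frac1{\chi^N_\mu-\zeta}-N^{1/3}.
\end{equation}
Any finite number of the $\chi_\mu^N$ converge jointly in distribution to the points $\chi_0<\chi_1<\dots\to\infty$ of the (reflected) Airy$_1$ process \cite{RRV}. Jointly with them, $f_N$ converges to
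\begin{equation}
f(\zeta)=\alpha+\sum_{\mu\ge0}\left(\frac1{\chi_\mu-\zeta}-\frac{\chi_\mu}{1+\chi_\mu^2}\right).
\label{f}
\end{equation}
The real number $\alpha$ is a function of the points $\chi_\mu$, fixed by the condition that $f(iy)+\sqrt{-iy}\to0$ in probability as $y\to\infty$. Regularized sums of this kind are known from the statics of the model \cite{LS,DH}. We derive the form that we need in Appendix C.

Let $b=N^{1/3}(\beta-1)$. The convergence just stated implies that, in probability, $\Delta$ is of order $N^{-2/3}$, $V=O(N^{4/3})$ and $Q_j=\frac12N^{2/3}[b+O(1)]$. Take $c=\epsilon_0+\vartheta\Delta$ with a fixed $\vartheta\in(0,1]$. The conditions (\ref{cond}) then hold as soon as $b\to+\infty$, in particular at every fixed $T<1$. Eq.~(\ref{low}) gives, in probability,
\begin{equation}
W\simeq\frac{\beta\Delta}{\pi}\,
\exp\Bigl[\frac12\int_{\chi_0^N}^{\chi_1^N}\hat f_N(\zeta)\,d\zeta\Bigr]\,
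\exp\Bigl[-\frac{N(1-T)\Delta}{2T}\Bigr],
\label{goe}
\end{equation}
where $\hat f_N$ is $f_N$ without the terms $\mu=0,1$. The last factor is the instanton result of Ref.~\cite{LI} with $q=1-T$. Its exponent is of order $N^{1/3}$, in agreement with Refs.~\cite{RM,FPS}; the estimate $\sqrt N$ in Ref.~\cite{LI} came from taking the level spacing at the edge to be $N^{-1/2}$. The middle factor is of order one and depends on the sample.

For fixed $b$ the exponent is of order one and Eq.~(\ref{goe}) does not apply, but we can pass to the limit directly in Eq.~(\ref{main}). In the variable $\zeta=N^{2/3}(z+2)$ we have $d\ln\omega_j/d\zeta=(f_N-b)/2$. Accordingly, let $\Omega_0$ and $\Omega_1$ be solutions of
\begin{equation}
\Omega_j'=\tfrac12(f-b)\,\Omega_j
\label{Omega}
\end{equation}
in the regions ${\rm Re}\,\zeta<\chi_0$ and $\chi_0<{\rm Re}\,\zeta<\chi_1$ respectively, both positive on the real axis. Define $\mathcal Z_j$ and $\langle\,\cdot\,\rangle_j$ by Eq.~(\ref{Z}) with $\Omega_j$ in place of $\omega_j$. We prove in Appendix C that \emph{for $\beta=1+bN^{-1/3}$, with any fixed real $b$,}
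\begin{equation}
N^{2/3}\,W\ \longrightarrow\
\frac{\left(\langle\zeta\rangle_1-\langle\zeta\rangle_0\right)\mathcal Z_1}
{\displaystyle\int_{\chi_0}^{\chi_0+\vartheta(\chi_1-\chi_0)}\Omega_1(\zeta)\,d\zeta}
\label{crit}
\end{equation}
\emph{in distribution, and the limit is almost surely finite and strictly positive.} The normalization of $\Omega_j$ drops out of this expression. In particular, exactly at $T_c$ the mean time between reversals is of order $N^{2/3}$, with no logarithmic correction.

\section{Discussion and conclusions}
\label{s4}

We have replaced the instanton estimate of the transition probability in the spherical SK model by the identity (\ref{main}). The splitting probability (\ref{h}), the flow lines (\ref{lines}) and the duration (\ref{dur}) are exact as well. No average over the disorder and no property of random matrices was used in Section \ref{s2}. Its results therefore apply equally to couplings with a spike of any strength, or to any other matrix with a simple spectrum.

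The answer has the structure of Langer's formula \cite{Langer}, in which the rate is the growth rate of the unstable mode times the ratio of a saddle partition function to a stable one. Here $\gamma$ replaces the growth rate, $Z_1$ belongs to the saddle and $R$ to the well. With these replacements the formula needs no small parameter. Outside the regime (\ref{cond}) the two states need not be sharply separated, so the number of reversals can depend on how they are counted. For our caps the whole of this dependence is contained in $R(c)$.

The method has clear limits. We have calculated rates and mean passage times, and we make no claim about the mixing time or about transitions of a prescribed duration. The cancellation behind Eq.~(\ref{key}) uses the quadratic form of the energy. Unlike the time reversal argument of Ref.~\cite{LI}, our calculation does not cover an external field or the $p$-spin models with $p>2$. It does provide an exact case on which approximations designed for those models can be tested at finite $N$ and $T$.

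\section*{Appendix A}

Here we prove Eq.~(\ref{poisson}) and the positivity of $g$. Since $\omega_j'=\ell\omega_j$, integration by parts gives
\begin{equation}
\langle\phi'+\ell\phi\rangle_j=0
\label{ibp}
\end{equation}
for $\phi=1$, $\phi=z$ and $\phi=1/(v-z)$. The first two choices yield
\[
\sum_\mu\Bigl\langle\frac1{\epsilon_\mu-z}\Bigr\rangle_j=2\kappa,\qquad
\sum_\mu\epsilon_\mu\Bigl\langle\frac1{\epsilon_\mu-z}\Bigr\rangle_j=N-2+2\kappa\langle z\rangle_j .
\]
The differences $d_\mu=\langle(\epsilon_\mu-z)^{-1}\rangle_1-\langle(\epsilon_\mu-z)^{-1}\rangle_0$ therefore satisfy
\begin{equation}
\sum_\mu d_\mu=0,\qquad\sum_\mu\epsilon_\mu d_\mu=N\gamma .
\label{rules}
\end{equation}
The third choice shows that $g_j(v)=\langle(v-z)^{-1}\rangle_j$ obeys
\[
g_j'(v)-\ell(v)g_j(v)=\Bigl\langle\frac{\ell(z)-\ell(v)}{v-z}\Bigr\rangle_j
=-\frac12\sum_\mu\frac1{\epsilon_\mu-v}\Bigl\langle\frac1{\epsilon_\mu-z}\Bigr\rangle_j .
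\]
For $g=g_1-g_0$ this gives
\begin{equation}
g'(v)-\ell(v)g(v)=-\frac12\sum_\mu\frac{d_\mu}{\epsilon_\mu-v}.
\label{ode}
\end{equation}

By continuity it is enough to check Eq.~(\ref{poisson}) at points where all $x_\mu\ne0$. There $m$ has poles at all the $\epsilon_\mu$ and simple zeros at all the $u_i$. At large $z$ we have $m=-1/z-\bar\epsilon/z^2+\dots$, where $\bar\epsilon=\sum\epsilon_\mu x_\mu^2$. Hence
\[
\frac1{m(z)}=\bar\epsilon-z+\sum_i\frac1{m'(u_i)(z-u_i)} .
\]
The left hand side vanishes at $z=\epsilon_\mu$, so that
\begin{equation}
\sum_i\frac1{m'(u_i)(\epsilon_\mu-u_i)}=\epsilon_\mu-\bar\epsilon .
\label{pf}
\end{equation}
Using Eqs.~(\ref{key}), (\ref{ode}), (\ref{pf}) and (\ref{rules}) in this order, we get
\[
L\Phi=-\frac2N\sum_{i,\mu}\frac{d_\mu}{m'(u_i)(\epsilon_\mu-u_i)}
=-\frac2N\sum_\mu d_\mu(\epsilon_\mu-\bar\epsilon)=-2\gamma ,
\]
which is Eq.~(\ref{poisson}).

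From Eq.~(\ref{poisson}) we deduced in Section \ref{s2}, without using the sign of $g$, that $\gamma>0$ for all $\kappa>0$. By Eq.~(\ref{R}) this means that $Z_1(\kappa)/Z_0(\kappa)$ is decreasing on $(0,\infty)$. Substituting $(v-z)^{-1}=\int_0^\infty e^{-y(v-z)}dy$ in Eq.~(\ref{g}) we find
\begin{equation}
g(v)=\int_0^\infty e^{-yv}\left[\frac{Z_1(\kappa-y)}{Z_1(\kappa)}-\frac{Z_0(\kappa-y)}{Z_0(\kappa)}\right]dy ,
\end{equation}
where $Z_j$ is given by Eqs.~(\ref{Z},\ref{dens}) for any real argument. For $0<y<\kappa$ the bracket is positive by the monotonicity of $Z_1/Z_0$. For $y\ge\kappa$ it is positive because $Z_0(\kappa-y)=0$. Thus $g$ is positive and decreasing.

\section*{Appendix B}

Here we derive Eqs.~(\ref{low},\ref{lowtau}) under the conditions (\ref{cond}). For $j=0,1$ we bend the contour of $Z_j$ into the two rays
\[
z=\epsilon_j+w/Q_j,\qquad\arg w=\pm\pi/3 .
\]
This is allowed because $\omega_j=O(|z|^{-N/2})$ in the sectors swept by the contour, and the singularity at $\epsilon_j$ is integrable. With $y_\mu=w/[Q_j(\epsilon_\mu-\epsilon_j)]$ we have
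\begin{equation}
\frac{S(z)}{S(\epsilon_j)}=e^{-w}\prod_{\mu\ge2}(1-y_\mu)^{-1/2}e^{-y_\mu/2}.
\label{prod}
\end{equation}
At fixed $w$ the product tends to one, since $\sum|y_\mu|^2\le|w|^2V/Q_1^2\to0$. On the rays its modulus is at most one, since $|(1-y)e^y|^2=(1-r+r^2)e^r\ge1$ for $y=re^{\pm i\pi/3}$. The distance from $z$ to the other end of the gap is at least $\sqrt3\Delta/2$, and at fixed $w$ it is $\simeq\Delta$. Therefore
\[
\frac{\omega_j(z)}{S(\epsilon_j)}\sqrt{\frac{\Delta}{Q_j}}\ \to\ (-w)^{-1/2}e^{-w},
\]
and the left hand side is bounded in modulus by $2|w|^{-1/2}e^{-|w|/2}$. Dominated convergence and Hankel's formula give
\begin{equation}
Z_j\simeq\frac{S(\epsilon_j)}{\sqrt{\pi Q_j\Delta}},\qquad\langle z\rangle_j=\epsilon_j+O(1/Q_j),\qquad\gamma\simeq\beta\Delta .
\label{Zas}
\end{equation}

Next we consider
\[
R(c)=\int_0^{c-\epsilon_0}\frac{S(\epsilon_0+y)\,dy}{\sqrt{y(\Delta-y)}} .
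\]
The function $Q$ is concave and $Q_1>0$, so $Q(\epsilon_0+y)\ge Q_0(1-y/\Delta)$ for $0\le y\le\Delta$. Consequently $S(\epsilon_0+y)\le S(\epsilon_0)e^{-Q_0y/2}$. The region $y>\Delta/2$ contributes at most $\pi S(\epsilon_0)e^{-Q_0\Delta/4}$, which is negligible. In the remaining region we put $y=w/Q_0$ and use Eq.~(\ref{prod}) with dominated convergence. This gives
\begin{equation}
R(c)\simeq S(\epsilon_0)\sqrt{\frac{\pi}{Q_0\Delta}} .
\label{Ras}
\end{equation}
Eqs.~(\ref{Zas},\ref{Ras}) yield the rate in Eq.~(\ref{low}). Since $Q_0/Q_1\le Q_0\Delta$ eventually, they also yield
\begin{equation}
W/\gamma=O\bigl(\sqrt{Q_0\Delta}\,e^{-Q_0\Delta/2}\bigr).
\label{small}
\end{equation}

It remains to estimate the corrections. Integrating Eq.~(\ref{g}) we get
\begin{gather*}
2\gamma\tau_*\le\int_{\epsilon_1}^\infty g\,dv=\Bigl\langle\ln\frac{\epsilon_1-z}\Delta\Bigr\rangle_0-\Bigl\langle\ln\frac{\epsilon_1-z}\Delta\Bigr\rangle_1,\\
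\tilde G(v)=\Bigl\langle\ln\frac{z-v}{z-\epsilon_0}\Bigr\rangle_1-\Bigl\langle\ln\frac{z-v}{z-\epsilon_0}\Bigr\rangle_0 .
\end{gather*}
On the rays, for every $v\in[\epsilon_0,\epsilon_1]$, the distance $|z-v|$ lies between $\sqrt3|w|/2Q_j$ and $\Delta+|w|/Q_j$. All the logarithms are thus $O(\ln(Q_0\Delta)+\bigl|\ln|w|\bigr|)$. It follows that $\gamma\tau_*$ and $\max_{[\epsilon_0,\epsilon_1]}|\tilde G|$ are $O(\ln(Q_0\Delta))$. By Eq.~(\ref{small}), both $W\tau_*$ and $W\max|\tilde G|/\gamma$ tend to zero.

Finally, for $\epsilon_0<u<\epsilon_1$ the equation $m(u)=0$ implies $x_0^2/(u-\epsilon_0)\le(1-x_0^2)/(\epsilon_1-u)$. So $u-\epsilon_0\ge x_0^2\Delta$ everywhere on the sphere. If $x_0^2Q_0\Delta\to\infty$, Eq.~(\ref{Ras}) therefore applies to $R(u)$ as well. Eqs.~(\ref{split},\ref{tau}) then give $\E_x\tau\simeq R(u)/2\gamma Z_1\simeq1/2W$.

\section*{Appendix C}

We first justify Eq.~(\ref{f}). Let $s_N(z)=N^{-1}\sum(\epsilon_\mu-z)^{-1}$, and let $s(z)$ be the Stieltjes transform of the semicircle law. We use a special case of the optimal local law \cite[Theorem 1.1]{BMP}. There is a constant $C$ such that, for each $y>0$ and all large $N$, $\E|s_N(z)-s(z)|^2\le C/(N\,{\rm Im}\,z)^2$ at $z=-2+iyN^{-2/3}$. Since $f_N=N^{1/3}(s_N-1)$ and $N^{1/3}(s-1)\to-\sqrt{-\zeta}$, this implies
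\begin{equation}
\limsup_{N\to\infty}\E\bigl|f_N(iy)+\sqrt{-iy}\bigr|^2\le C/y^2 .
\label{local}
\end{equation}
In particular $f_N(i)$ is tight. Passing to a subsequence and using the Skorokhod representation, we may assume that $f_N(i)$ and every $\chi_\mu^N$ converge almost surely. Write
\[
f_N(\zeta)={\rm Re}\,f_N(i)+\sum_\mu\frac1{1+(\chi^N_\mu)^2}\;\frac{1+\chi^N_\mu\zeta}{\chi^N_\mu-\zeta}.
\]
The weights $1/[1+(\chi_\mu^N)^2]$ add up to ${\rm Im}\,f_N(i)$, and the last fraction tends to $\zeta$ as $\chi^N_\mu\to\infty$. Hence $\sum(1+\chi_\mu^2)^{-1}<\infty$, and $f_N$ converges to the expression (\ref{f}) plus a term $\alpha'\zeta$ with $\alpha'\ge0$. The convergence is locally uniform away from the poles, and for $\hat f_N$ it is uniform near $[\chi_0,\chi_1]$.

By Fatou's lemma the limit obeys the bound (\ref{local}). Letting $y\to\infty$ we see that $\alpha'=0$ and that $\alpha$ is determined by the $\chi_\mu$, as stated after Eq.~(\ref{f}). The limiting law is thus the same for all subsequences. We also see that $\sum(1+|\chi_\mu|)^{-1}=\infty$ almost surely, since otherwise $f(iy)$ would stay bounded.

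Now we prove Eq.~(\ref{crit}), working in the variable $\zeta$ on the same probability space. Choose $a_0<\chi_0<a_1<\chi_1$, and normalize $\omega_j$ and $\Omega_j$ to one at $\zeta=a_j$. This does not change $W$. Then $\omega_j\to\Omega_j$ pointwise on the line $\zeta=a_j+it$, and for any $K<N$
\[
|\omega_j|\le\prod_{\mu\le K}\left[1+\frac{t^2}{(\chi^N_\mu-a_j)^2}\right]^{-1/4}.
\]
So $\Omega_j$ decays faster than any power of $t$, and the integrals of $\omega_j$, $\zeta\omega_j$ and $\omega_j/(v-\zeta)$ converge by dominated convergence. On the gap, $\omega_1$ is $[(\zeta-\chi_0^N)(\chi_1^N-\zeta)]^{-1/2}$ times a function which converges uniformly to a positive limit. Hence the integral $R$ converges to the denominator of Eq.~(\ref{crit}), which is finite and positive.

To pass to the limit in the averages we need $\mathcal Z_j>0$. As in Eq.~(\ref{dens}), $\mathcal Z_j$ is the value at the point $[b-f(a_j)]/2$ of the continuous density of
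\[
Y=\sum_{\mu\ge0}\frac{\xi_\mu^2-1}{2(\chi_\mu-a_j)} .
\]
The term $\mu=1$ has a positive density on a half-line that extends to $+\infty$. The sum of the other terms takes arbitrarily negative values with positive probability, because $\sum_{\mu\ge2}(\chi_\mu-a_j)^{-1}=\infty$. So the density of $Y$ is positive everywhere. This proves the convergence in Eq.~(\ref{crit}) and the finiteness of the limit.

It remains to show that $\delta=\langle\zeta\rangle_1-\langle\zeta\rangle_0$ is strictly positive. It is nonnegative because $\gamma>0$ at finite $N$. Let $g_\infty$ be defined by Eq.~(\ref{g}) with the limiting averages. It is analytic on $(\chi_0,\infty)$, and as the limit of $N^{-2/3}g$ it is nonnegative and nonincreasing. Suppose that $\delta=0$. We apply Eq.~(\ref{ibp}) with $\ell=(f-b)/2$ and $\phi=\zeta-\chi_0$, and subtract the identities for $j=1$ and $j=0$. The series (\ref{f}) can be integrated term by term, since on the contours its terms are $O\bigl((1+|\zeta|)/(1+\chi_\mu^2)\bigr)$. All terms that are constant or linear in $\zeta$ cancel, and we are left with
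\[
\sum_{\mu\ge1}(\chi_\mu-\chi_0)\,g_\infty(\chi_\mu)=0 .
\]
Then $g_\infty$ vanishes on $[\chi_1,\infty)$, and by analyticity it vanishes identically. This is impossible, because the contour shift (\ref{split}) shows that $g_\infty$ diverges like $\Omega_1/\mathcal Z_1$ at $\chi_0$. Hence $\delta>0$.

\begin{thebibliography}{99}

\bibitem{LI} A. V. Lopatin and L. B. Ioffe, Phys. Rev. B \textbf{60}, 6412 (1999); cond-mat/9904219.

\bibitem{KTJ} J. M. Kosterlitz, D. J. Thouless and R. C. Jones, Phys. Rev. Lett. \textbf{36}, 1217 (1976).

\bibitem{RM} G. J. Rodgers and M. A. Moore, J. Phys. A \textbf{22}, 1085 (1989).

\bibitem{FPS} Y. V. Fyodorov, A. Perret and G. Schehr, J. Stat. Mech. P11017 (2015).

\bibitem{RBC} V. Ros, G. Biroli and C. Cammarota, SciPost Phys. \textbf{10}, 002 (2021).

\bibitem{Rizzo} T. Rizzo, Phys. Rev. B \textbf{104}, 094203 (2021).

\bibitem{GGY} R. Gheissari, C. Grant and T. Yu, \emph{Mixing times of Langevin dynamics for spiked matrix models}, arXiv:2604.20008.

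\bibitem{LRU} T. Louis-Sarrola, V. Ros and P. Urbani, \emph{Dynamical paths in high-dimensional landscapes via optimal control theory}, arXiv:2611.36284.

\bibitem{Langer} J. S. Langer, Ann. Phys. (N.Y.) \textbf{54}, 258 (1969).

\bibitem{BEGK} A. Bovier, M. Eckhoff, V. Gayrard and M. Klein, J. Eur. Math. Soc. \textbf{6}, 399 (2004).

\bibitem{Moser} J. Moser, \emph{Geometry of quadrics and spectral theory}, in The Chern Symposium 1979 (Springer, 1980), p.~147.

\bibitem{CLNPT} L. F. Cugliandolo, G. S. Lozano, N. Nessi, M. Picco and A. Tartaglia, J. Stat. Mech. 063206 (2018).

\bibitem{BL} J. Baik and J. O. Lee, J. Stat. Phys. \textbf{165}, 185 (2016).

\bibitem{EV} W. E and E. Vanden-Eijnden, J. Stat. Phys. \textbf{123}, 503 (2006).

\bibitem{RRV} J. A. Ram\'{\i}rez, B. Rider and B. Vir\'ag, J. Amer. Math. Soc. \textbf{24}, 919 (2011).

\bibitem{LS} B. Landon and P. Sosoe, \emph{Fluctuations of the overlap at low temperature in the 2-spin spherical SK model}, arXiv:1905.03317.

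\bibitem{DH} H. Du and B. Huang, \emph{Overlap distribution of the critical Sherrington-Kirkpatrick model}, arXiv:2608.08752.

\bibitem{BMP} P. Bourgade, K. Mody and M. Pain, Commun. Math. Phys. \textbf{390}, 1017 (2022).

\end{thebibliography}
\end{document}
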